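# A short proof of the continuum limit of on-and-off signal control on traffic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Gayah, Piccoli, Friesz and Yao showed that a Lighthill–Whitham–Richards network with on-and-off signals converges to its continuum approximation as the cycles shrink. They assume either that there is no spillback, or that spillback is sustained and the fundamental diagram is strictly concave. We prove this theorem using only the Lax–Hopf formula and elementary real analysis. The proof needs no description of the waves, no Oleinik estimate, no entropy inequality and no correctors. It allows loops, arbitrary initial densities and spillback of any duration. Error estimates follow by pairing each green phase with the preceding red phase.

## 1. Introduction

A fixed-time signal gives an approach the whole downstream supply for a fraction $\eta$ of each cycle. The continuum signal model instead gives it a fraction $\eta$ of the supply at all times, which removes the binary variables from the network model. Han et al. (2014) justified this replacement in the model of Lighthill and Whitham (1955) and Richards (1956). In the numbering of the arXiv version, they obtain convergence as the cycles tend to zero

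- for every concave fundamental diagram, if there is no spillback (Theorem 4.1 and Corollary 4.3);
- for strictly concave diagrams, if spillback is sustained (Theorem 5.3).

They also give error estimates (Theorem 4.4, Corollary 4.5 and Theorem 5.4).

The difficulty lies in the case with spillback. Han et al. describe the shocks and fans on the congested link, exchange the roles of space and time, and apply Oleinik's estimate. They then pass to networks by stating that errors add up. That step needs an argument, because under spillback an error also travels upstream and changes the supply.

Han and Gayah (2015) extended the model to offsets and multiple phases. The closest later theorem is due to Cardaliaguet, Forcadel and Monneau (2023). They homogenize a single signalized junction with $C^2$, uniformly concave fluxes, without any hypothesis on spillback. They also treat periodic flux limiters and diverging junctions, which we do not. Their proof constructs a maximal germ and a family of correctors, and concludes with Kato's inequality.

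The present proof rests on three observations.

1. Under spillback the supply is the derivative of a minimum of $C^1$ functions. It therefore converges together with the minimizers (Lemma 5.1).
2. The limiting merge rule has at most one solution, because a maximum of two differences of vehicle counts cannot increase (Lemma 5.2). The first two observations give the convergence theorem (Theorem 5.3).
3. During spillback the supply can fall abruptly but can only rise slowly. This bounds the error from both sides (Lemmas 5.4 and 5.5).

Several ingredients are borrowed. Passing to the limit in minimizers goes back to Lax (1957). The curves $A$ and $B$ below are those of Newell (1993), used on networks by Jin (2015) and Han, Piccoli and Szeto (2016). Bressan and Nguyen (2015) use a Lax formula at junctions with buffers. Our relaxed rule (R) is a cumulative counterpart of the limit germ of Cardaliaguet et al.; compare the explicit formula in Cardaliaguet (2024). The only result we quote is the Lax–Hopf formula.

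Sections 2 and 3 set up the model. Sections 4 and 5 treat the cases without and with spillback. Section 6 discusses transient spillback, and Section 7 concludes.

## 2. Merge junction with a fixed-time signal

Time runs over $[0,T]$. A link is an interval $[0,L]$ whose fundamental diagram satisfies the following assumption.

**(F)** The function $f$ is continuous and concave on $[0,\rho_j]$ and vanishes at both ends. The wave speeds $v=f'(0+)$ and $w=-f'(\rho_j-)$ are positive and finite.

Let $C=\max f$, and let $\rho_c$ be the largest density at which this value is attained. The *congested branch* is the restriction of $f$ to $[\rho_c,\rho_j]$.

Let $U(t)$ and $V(t)$ count the vehicles that have entered and left the link by time $t$. The demand $D$ equals $C$ when the density at the exit is at least $\rho_c$, and equals $V'$ otherwise. The supply $S$ equals $C$ when the density at the entrance is at most $\rho_c$, and equals $U'$ otherwise.

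At a node, links $I_1$ and $I_2$ feed a link $I_3$. The splits satisfy $\eta_1,\eta_2>0$ and $\eta_1+\eta_2=1$. The signal $u_1$ has period $\Delta$ and arbitrary offset. It equals $1$ on one interval of length $\eta_1\Delta$ per period and $0$ elsewhere, and $u_2=1-u_1$. Both models require, for almost every time,

$$V_i'=\min\big\{D_i,\ \theta_i\min\{C_i,S_3\}\big\}\quad(i=1,2),\qquad U_3=V_1+V_2. \tag{1}$$

Here $\theta_i=u_i$ in the *on-and-off model* and $\theta_i=\eta_i$ in the *continuum model*. We write $c_i=\min\{C_i,C_3\}$.

A *network* is a finite set of links joined by such nodes. Loops are allowed. An approach may be empty, which covers a signal on a single road. Initial densities are arbitrary. A link end that is not at a node carries a prescribed nondecreasing Lipschitz count.

The primitive of $u_i-\eta_i$ is a sawtooth, so

$$\Big|\int_s^t(u_i-\eta_i)\Big|\le\eta_1\eta_2\Delta\qquad\text{for all }s,t. \tag{2}$$

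Suppose that the cycles of signals $u_i^n$ tend to zero, and that $g_n\to g$ boundedly almost everywhere. Then on every interval $J$,

$$\int_J u_i^n g_n\longrightarrow\eta_i\int_J g. \tag{3}$$

Indeed, dominated convergence lets us replace $g_n$ by $g$. Then (2) gives (3) for step functions, and these are dense in $L^1$.

## 3. The Lax–Hopf formula and the junction conditions

The Moskowitz function $N(t,x)$ of a link solves $\partial_tN=f(-\partial_xN)$. Its data $\mathcal C$ are given on the set $\Gamma$ formed by the initial line, the entrance and the exit. At an end attached to a node, the data are the actual counts. The Lax–Hopf formula (Aubin et al., 2008) reads

$$N(t,x)=\inf_{(s,y)\in\Gamma}\big\{\mathcal C(s,y)+R(t-s,x-y)\big\},\qquad R(\tau,\xi)=\max_{0\le\rho\le\rho_j}\{\tau f(\rho)-\xi\rho\}, \tag{4}$$

where $(s,y)$ is restricted to the cone $-w(t-s)\le x-y\le v(t-s)$. As in Han et al. (2014), this is our notion of solution on a link. The admissible points do not depend on the data, so

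$$|N(t,x)-\tilde N(t,x)|\le\sup_{(s,y)\in\Gamma,\ s\le t}|\mathcal C(s,y)-\tilde{\mathcal C}(s,y)|. \tag{5}$$

Outside the cone, $R(t-s,x-y)=\rho_j\max\{y-x,0\}$. Counts are nondecreasing and densities lie in $[0,\rho_j]$. Hence a point outside the cone can be slid along $\Gamma$ into the cone without increasing the bracket in (4). We may therefore minimize over all of $\Gamma$.

Let $\Gamma_{\rm in}$ be the initial line together with the entrance, and $\Gamma_{\rm out}$ the initial line together with the exit. Define

$$A(t)=\min_{\Gamma_{\rm in}}\{\mathcal C(s,y)+R(t-s,L-y)\}-\mathcal C(0,L),$$

$$B(t)=\min_{\Gamma_{\rm out}}\{\mathcal C(s,y)+R(t-s,-y)\}-\mathcal C(0,0).$$

Thus $A$ counts the vehicles that could have left, and $B$ those that could have entered. Both curves vanish at $0$, have slopes in $[0,C]$, and satisfy the estimate (5). By the same sliding argument, $A(t)$ uses the entrance data only up to time $(t-L/v)^+$, and $B(t)$ uses the exit data only up to time $(t-L/w)^+$. Finally, put

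$$\sigma=C\ \text{ where }U<B,\qquad \sigma=B'\ \text{ where }U=B.$$

**Lemma 3.1.** *Every solution of (1) has $D_i=C_i$ where $V_i<A_i$, and $S_3\ge\sigma_3\ge B_3'$ almost everywhere. Consequently it satisfies, almost everywhere,*

$$\begin{gathered}V_i\le A_i,\qquad V_1+V_2\le B_3,\qquad 0\le V_i'\le\theta_ic_i,\\ V_i'\ge\theta_i\min\{C_i,\sigma_3\}\quad\text{where }V_i<A_i.\end{gathered}\tag{R}$$

*Proof.* Formula (4) gives $V\le A$ and $U\le B$.

Suppose that $U(t)<B(t)$. By continuity, only entrance points compete in (4) near $(t,0)$. For these points $\xi\ge0$, so the maximum defining $R$ may be restricted to $\rho\le\rho_c$. Hence $-\partial_xN\le\rho_c$ near $(t,0)$, and $S(t)=C$.

In the same way, $V(t)<A(t)$ gives $-\partial_xN\ge\rho_c$ near $(t,L)$, so $D(t)=C$. Almost everywhere on $\{U=B\}$ we have $S\ge U'=B'$. Substituting these facts into (1) gives (R). ∎

A *relaxed solution* on a network is a family of Lipschitz counts $V_i$, with $V_i(0)=0$, that satisfies (R) with $\theta_i=\eta_i$ at every node. The curves $A$ and $B$, and the functions $N$, are computed from this family and the prescribed data. By Lemma 3.1, every solution of the continuum model is a relaxed solution.

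## 4. Convergence and error estimates without spillback

Han et al. (2014) first consider the single link $I_1$, with fixed initial and upstream data and with the weak downstream conditions

$$N^{\Delta}_{\rm down}(t)=\int_0^tu_1\min\{C_1,S_3\},\qquad N^0_{\rm down}(t)=\int_0^t\eta_1\min\{C_1,S_3\}. \tag{6}$$

Let $N^\Delta$ and $N^0$ be the corresponding solutions (4).

**Theorem 4.1.** *If $S_3\equiv C_3$, then $|N^\Delta-N^0|\le\eta_1\eta_2c_1\Delta$. In particular, $N^\Delta\to N^0$ uniformly as $\Delta\to0$.*

*Proof.* Combine (2) and (5). ∎

This is their argument, without the division of the domain into four regions.

On a network, let $e_i(t)$ be the maximum of $|V_i^\Delta-V_i^0|$ over $[0,t]$. Let $\Delta_i$ be the cycle at the exit of $I_i$.

**Corollary 4.2.** *If neither model has spillback, then*

$$e_i(t)\le\eta_i(1-\eta_i)c_i\Delta_i+\sum_{I_k\text{ feeds }I_i}e_k\big((t-L_i/v_i)^+\big).$$

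*Proof.* We have $V_i\le A_i$ and $V_i'\le\theta_ic_i$, with equality in the latter where $V_i<A_i$. This gives the queueing formula of Reich (1958),

$$V_i(t)=\min_{0\le s\le t}\Big\{A_i(s)+c_i\int_s^t\theta_i\Big\},$$

where the minimum is attained at the last time $s\le t$ with $V_i(s)=A_i(s)$. Now apply (2), and apply (5) to $A_i$. ∎

Since $e_k(0)=0$, the recursion ends after finitely many steps, and the error is $O(\max_i\Delta_i)$. If there are no loops, the error on a link is at most the sum of the one-link bounds over that link and those upstream of it. By (5), the same bounds hold for $N$.

## 5. Convergence and error estimates with spillback

### 5.1. Convergence

Consider a link whose congested branch is strictly concave, and put

$$K(\tau)=R(\tau,-L)=\max_\rho\{\tau f(\rho)+L\rho\}.$$

For $\tau\le L/w$ the maximizer is $\rho_j$. For larger $\tau$ it lies in $[\rho_c,\rho_j]$, where the bracket is strictly concave. So the maximizer $\rho(\tau)$ is always unique, and the convex function $K$ is $C^1$, with

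$$\varphi(\tau):=K'(\tau)=f(\rho(\tau)).$$

The function $\varphi$ is continuous and nondecreasing. It vanishes for $\tau\le L/w$ and tends to $\varphi(+\infty):=C$. This is our only use of strict concavity. For a triangular diagram, $\varphi$ jumps from $0$ to $C$.

For $t>0$ and $(s,y)\in\Gamma_{\rm out}$, homogeneity gives $\partial_tR(t-s,-y)=\varphi(L(t-s)/y)$, which is continuous in $(s,y)$. A minimizing bracket in the definition of $B$ touches $B$ from above at time $t$. Hence, wherever $B$ is differentiable,

$$B'(t)=\varphi\big(L(t-s)/y\big)\quad\text{for every minimizer }(s,y). \tag{7}$$

**Lemma 5.1.** *If the data of such a link converge uniformly, then $(B^n)'\to B'$ almost everywhere.*

*Proof.* Fix $t>0$ at which $B$ and all the $B^n$ are differentiable. Choose a minimizer for each $B^n(t)$. These points lie in the compact set $\Gamma_{\rm out}$, and each of their limit points is a minimizer for $B(t)$. Now apply (7). ∎

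This lemma replaces the wave analysis and the Oleinik estimate. During sustained spillback the supply is $(B_3^n)'$, so Lemma 5.1, (3) and (5) already give convergence on the approach $I_1$. The next lemma handles the coupling through the network.

**Lemma 5.2.** *Given $A_1$, $A_2$ and $B_3$, at most one Lipschitz pair $(V_1,V_2)$ starting from $0$ satisfies (R) with $\theta_i=\eta_i$.*

*Proof.* Let $V$ and $W$ be two such pairs, and put

$$p=V_1-W_1,\qquad q=W_2-V_2,\qquad F=\max\{0,p,q\}.$$

Two Lipschitz functions have the same derivative almost everywhere on the set where they agree. So to prove $F'\le0$ almost everywhere, it suffices to consider three cases with $F>0$.

*Case $p>q$.* Then $W_1<V_1\le A_1$ and $W_1+W_2<V_1+V_2\le B_3$. So $W_1'\ge\eta_1c_1\ge V_1'$, and $F'=p'\le0$.

*Case $q>p$.* Symmetrically, $V_2'\ge\eta_2c_2\ge W_2'$, and $F'=q'\le0$.

*Case $p=q$.* Here $F'=p'=q'$. The two pairs have the same sum, and hence the same $\sigma_3$. Since $W_1<A_1$ and $V_2<A_2$,

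$$W_1'\ge\eta_1\min\{C_1,\sigma_3\},\qquad V_2'\ge\eta_2\min\{C_2,\sigma_3\}.$$

If $\sigma_3\ge C_1$, then $p'\le0$. If $\sigma_3\ge C_2$, then $q'\le0$. Otherwise,

$$W_1'+V_2'\ge\sigma_3\ge V_1'+V_2',$$

and again $p'\le0$. The last inequality holds because $U_3'\le C_3$, and $U_3'=B_3'$ almost everywhere on $\{U_3=B_3\}$.

Since $F(0)=0$, we get $F\equiv0$. Thus $V_1\le W_1$ and $W_2\le V_2$. Exchanging $V$ and $W$ gives equality. ∎

**Theorem 5.3 (Convergence).** *Let $N^n$ be on-and-off solutions on a network, with fixed data and splits. Let all cycles tend to zero, at any relative rates and with any offsets. Suppose that each link leaving a node either*

*(a) has no spillback, that is, $S^n\equiv C$ for all $n$; or*

*(b) has a strictly concave congested branch.*

*Then there is exactly one relaxed solution $N$, and $N^n\to N$ uniformly on every link. In particular, $N^n$ converges to the solution of the continuum model whenever that model has one.*

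*Proof.* **Uniqueness.** Let $\tau_0>0$ be the smallest of the times $L/v$ and $L/w$ over all links. If two relaxed solutions agree on $[0,t]$, then their curves $A$ and $B$ agree on $[0,t+\tau_0]$. By Lemma 5.2, the solutions agree there too. Finitely many such steps cover $[0,T]$.

**Passage to the limit.** The counts $V_i^n$ are uniformly Lipschitz, so every subsequence has a further subsequence along which they all converge uniformly. By (5), $A^n$, $B^n$ and $N^n$ also converge uniformly. It remains to show that the limit satisfies (R), since uniqueness then gives convergence of the whole sequence.

The first line of (R) passes to the limit by (3). For the second line, we claim that

$$\liminf_n S_3^n\ge\sigma_3\quad\text{almost everywhere}.$$

This is trivial under (a), so assume (b). Where $U_3<B_3$, we have $U_3^n<B_3^n$ for large $n$, so $S_3^n=C_3$. Where $U_3=B_3$, Lemmas 3.1 and 5.1 give $S_3^n\ge(B_3^n)'\to B_3'=\sigma_3$. This proves the claim.

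Let $J$ be a compact interval on which $V_i<A_i$. For large $n$ we have $V_i^n<A_i^n$ on $J$, so $D_i^n=C_i$ there. By (1), the claim and (3),

$$\int_J(V_i^n)'\ \ge\ \int_Ju_i^n\min\{C_i,S_3^n,\sigma_3\}\ \longrightarrow\ \eta_i\int_J\min\{C_i,\sigma_3\}.$$

The left side tends to $\int_JV_i'$. Since $J$ is arbitrary, the second line of (R) follows. ∎

### 5.2. Error estimates

We return to the solutions $N^\Delta$ and $N^0$ defined by (6). In this subsection, $L$, $w$, $\varphi$, $B$ and $V$ refer to $I_3$, and $\Delta_B$ is the cycle of a signal at its exit. When the congested branch of $I_3$ is strictly concave, put

$$\omega(h)=\sup_\tau\{\varphi(\tau+h)-\varphi(\tau)\}.$$

Since $\varphi$ is continuous, monotone and bounded, $\omega(h)\to0$ as $h\to0$.

**Lemma 5.4.** *Let $B$ be differentiable at $t$ and $t'$, with minimizers $(s,L)$ and $(s',L)$ at the exit. Then $B'(t')-B'(t)\le\omega(h)$ in each of the following cases:*

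*(i) $h=t'-t>0$;*

*(ii) $h=\Delta_B$, and $V'$ is $\Delta_B$-periodic on an interval containing $s-\Delta_B$, $s$, $s'$ and $s'+\Delta_B$.*

*Proof.* Put $\tau=t-s$ and $\tau'=t'-s'$. By (7), the difference to be estimated is $\varphi(\tau')-\varphi(\tau)$. So we may assume that $\tau'>\tau+h$.

Take $d=s-s'$ in case (i), and $d=\Delta_B$ in case (ii). In both cases $0<d<\tau'-\tau$ and

$$V(s-d)+V(s'+d)=V(s)+V(s').$$

Test the two minima at $s-d$ and $s'+d$, and add. This gives

$$K(\tau)+K(\tau')\le K(\tau+d)+K(\tau'-d).$$

By convexity, $K$ is then affine on $[\tau,\tau']$, so $\varphi(\tau')=\varphi(\tau)$. ∎

**Lemma 5.5.** *Let $J$ be an interval and $g:J\to[0,c]$ a measurable function. Suppose that, for times outside a null set, $g(t')-g(t)\le\varepsilon$ whenever $0<t'-t\le\Delta$. Then*

$$\Big|\int_Jg\,(u_1-\eta_1)\Big|\le\eta_1\eta_2\big(c\Delta+\varepsilon|J|\big).$$

*Proof.* We argue as for an alternating series. Extend $g$ by zero. For $z\in(0,1)$, let $\alpha_k$ be the instant a fraction $z$ of the way through the $k$-th green phase. Let $\beta_k$ be the corresponding instant in the red phase that follows. Then

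$$\int_Jg\,(u_1-\eta_1)=\eta_1\eta_2\Delta\int_0^1\sum_k\big[g(\alpha_k)-g(\beta_k)\big]\,dz.$$

The first $\alpha_k$ in $J$ contributes at most $c$. There are at most $|J|/\Delta$ others. Each of them has $\beta_{k-1}\in J$ and, for almost every $z$, satisfies $g(\alpha_k)-g(\beta_{k-1})\le\varepsilon$. All remaining terms are nonpositive. So the sum is at most $c+\varepsilon|J|/\Delta$. Exchanging green and red gives the lower bound. ∎

Call a time interval a *spillback from the exit* if, throughout it, the entrance of $I_3$ is congested, $U_3=B$, and $B$ has a minimizer at the exit. On such an interval, $S_3=B'$ almost everywhere. This is the situation analysed by Han et al. (2014).

**Theorem 5.6 (Error with spillback).** *The estimate*

$$|N^\Delta(t,x)-N^0(t,x)|\le\eta_1\eta_2\big(m\,c_1\Delta+\varepsilon t\big) \tag{8}$$

*holds in each of the following cases.*

*(a) The diagrams and the supply are arbitrary, $m=1$ and $\varepsilon=c_1$.*

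*(b) The congested branch of $I_3$ is strictly concave, and $\varepsilon=\min\{c_1,\omega(\Delta)\}$. The interval $[0,t]$ splits into $m$ intervals, each consisting of a period with $S_3=C_3$ followed by a spillback from the exit. Either part may be empty.*

*(c) In addition to (b), the exit flow of $I_3$ is $\Delta_B$-periodic as in Lemma 5.4(ii) during each spillback, and $\varepsilon=\min\{c_1,\omega(\Delta),\omega(\Delta_B)\}$.*

*Proof.* By (5), it suffices to bound $\int_0^sg\,(u_1-\eta_1)$ for $s\le t$, where $g=\min\{C_1,S_3\}\in[0,c_1]$. Lemma 5.5 always applies with $\varepsilon=c_1$, which proves (a).

For (b) and (c), take $r<r'\le r+\Delta$ in one of the $m$ intervals. If $S_3(r)=C_3$, then $g(r')\le g(r)$. Otherwise both times belong to the spillback, and Lemma 5.4 gives $g(r')-g(r)\le\varepsilon$. Apply Lemma 5.5 on each interval and add. ∎

**Remark 5.7 (Comparison with the original bounds).** Part (a) gives the triangular bound of Han et al., with an extra factor $\eta_2$ in the term that grows with time.

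The proof of their strictly concave bound uses the periodic wave pattern and the concavity of $\varphi$ on $[L/w,\infty)$. This concavity holds for the Greenshields diagram, but not for every strictly concave diagram. When it holds,

$$\omega(\Delta_B)=\varphi(L/w+\Delta_B)=f\Big((f')^{-1}\Big(\frac{-L}{L/w+\Delta_B}\Big)\Big).$$

So (c) with $m=1$ gives their bound, again with the extra factor $\eta_2$.

If the spillback clears before time $t$, then $m\ge2$ and our first term is larger than theirs. As a bound on the data (6), theirs cannot hold for all such supplies. To see this, start at the beginning of a green phase. Let $g=c_1$, except that $g=g_*<c_1$ from the end of that green phase to the end of a later red phase. At the end of the next green phase, the two functions in (6) differ by $\eta_1\eta_2\Delta(2c_1-g_*)$, although the supply is constant during the spillback.

**Remark 5.8 (Rate).** Suppose that $f''\le-b<0$, as Han et al. assume. For $\tau,\tau'\ge L/w$, the number $-L/\tau$ is a supergradient of $f$ at $\rho(\tau)$, so

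$$b\,|\rho(\tau')-\rho(\tau)|\le|L/\tau'-L/\tau|\le w^2|\tau'-\tau|/L.$$

Since $f$ is $w$-Lipschitz on the congested branch, $\omega(h)\le w^3h/(bL)$. For fixed $m$, the error (8) is therefore $O(\Delta)$, whatever the downstream cycle.

## 6. Transient spillback

Theorem 5.3 makes no assumption on how long spillback lasts. It also does not assume that (1) with $\theta_i=\eta_i$ is solvable, and the limit can be interpreted in every case. For a relaxed solution, put

$$\hat S=\max\{\sigma_3,\ V_1'/\eta_1,\ V_2'/\eta_2\}\in[\sigma_3,C_3].$$

Then $V_i'\le\eta_i\min\{C_i,\hat S\}$, and equality holds where $V_i<A_i$. Indeed, (R) gives there either $V_i'=\eta_iC_i$ or $V_i'\ge\eta_i\sigma_3$. In the second case, $V_1'+V_2'\le\sigma_3$ forces $\hat S=V_i'/\eta_i$.

So the limit always obeys the continuum rule with supply $\hat S$. This supply can exceed $\sigma_3$ only where $U_3=B_3$. In that case it plays the role of the interior states of Jin (2010).

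On an interval of sustained spillback, $S_3^n=(B_3^n)'\to\sigma_3$. Then (1) and (3) give $V_i'\le\eta_i\sigma_3$, so $\hat S=\sigma_3$ and no adjustment is needed.

There is no conflict with the transient-spillback counterexample of Han et al. (2014), which has three approaches. Lemma 5.2 uses the fact that there are only two.

## 7. Concluding remarks

The convergence theorem follows from two facts about cumulative counts: the supply is lower semicontinuous under uniform convergence, and the relaxed merge rule determines the counts. Strict concavity is needed only on the congested branch, and only to make $\varphi$ continuous.

We have not obtained a convergence rate for a whole network with spillback. Estimate (8), like the original one, compares two solutions on a single approach that face the same supply. Nothing is claimed for diverging junctions or for merges with more than two approaches.
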